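\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Spu}{\mathrm{Spu}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\hs}{\hat\sigma_{\rm ess}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\epsilon}
\newcommand{\ps}[1]{\langle #1\rangle}

\title{Spectral Pollution in Structured Bases\\
\large (A Complete Characterization, with Applications to Dirac Operators)}
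\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spurious eigenvalues of a self-adjoint operator when the
Galerkin spaces must respect a finite-dimensional algebra of possibly
unbounded operators. Under a closability condition which cannot be dropped,
pollution is excluded at $\lambda$ if and only if some idempotent of the
algebra splits the space into two parts, on which the operator is essentially
above and essentially below $\lambda$. For the algebra generated by one
orthogonal projector, this is a theorem of Lewin and S\'er\'e.

We then obtain explicit formulas for splittings into any finite number of
subspaces and for balanced bases, where only partial results were known. For
the Dirac operator with an unbounded potential, we show that no finite system of
differential relations with constant coefficients can protect any part of the gap.
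\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

When a self-adjoint operator $A$ is compressed to larger and larger
finite-dimensional subspaces of its domain, the computed eigenvalues may
accumulate outside $\sigma(A)$. The limit points are called \emph{spurious
eigenvalues}, and the phenomenon is known as \emph{spectral pollution}. With
arbitrary subspaces it can affect every gap of the essential spectrum
\cite{LevSha}. A common remedy, especially in relativistic quantum chemistry
\cite{StaHav,DyaFae,Sha}, is to impose algebraic relations between the basis
vectors. One then wants to know which spurious eigenvalues remain possible.

Lewin and S\'er\'e answered this question for spaces which respect a splitting
$\gH=P\gH\oplus(1-P)\gH$ given by an orthogonal projector. If the two diagonal
blocks of $A$ are essentially self-adjoint, pollution fills two explicit
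intervals \cite[Theorem 2.1]{LS}. They indicated, without a precise statement,
that several projectors could be treated as well. For \emph{balanced} spaces
$W\oplus LW$ they gave a sufficient condition for pollution and separate
necessary conditions, but no characterization; see also the review \cite{LS14}.

Several general results have appeared since. Boulton, Boussa\"{\i}d and Lewin
\cite{BBL} studied the pollution of a fixed Galerkin sequence. B\"ogli, Marletta
and Tretter \cite{BMT} identified unconstrained pollution with the essential
numerical range, for unbounded non-self-adjoint operators. B\"ogli and Marletta
\cite{BM} confined pollution by multiplying $A-\lambda$ by a suitable bounded
operator. Halla \cite{Halla} excluded it when $A-\lambda$ is weakly
$T$-coercive and the spaces are compatible with $T$. The last two works give
sufficient conditions for the absence of pollution. We know of no earlier
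characterization for balanced bases, or for a general class of constraints.

\bigskip

Let us describe our results, which are collected in Table~\ref{table}. The
constraints above all say that the Galerkin spaces are invariant under a
finite-dimensional algebra $\cM$ acting on a core $\cX$ of $A$. We allow any
such algebra. It need not be commutative, semisimple or stable under adjoints,
and its elements may be unbounded. In Section~\ref{sec:algebra} we prove that,
if its idempotents are closable, the set of spurious eigenvalues is
\[
\R\setminus\Big(\sigma(A)\cup\bigcup_{Q=Q^2\in\cM}
\big(e_+((1-Q)\cX)\,,\;e_-(Q\cX)\big)\Big).
\]
Here $e_-(E)$ and $e_+(E)$ are the lower and upper bounds of the quadratic form
of $A$ on $E$, up to finitely many directions. Thus the mechanism found in
\cite{LS} is the only one: \emph{a constraint prevents pollution exactly when it
contains a suitable splitting}. This splitting may be oblique and unbounded, and
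it is usually not visible in the definition of the basis. We also show that one
Galerkin sequence produces all the spurious eigenvalues, and that multiplicities
are computed correctly in the intervals which are free of pollution.

In Section~\ref{sec:balanced} we deduce the characterization for balanced
bases. It involves only the $2\times2$ matrices introduced in \cite{LS}. We then
turn to the Dirac operator. It was shown in \cite{LS} that the kinetic and dual
kinetic balances fail for Coulomb potentials. We prove that so does every scheme
built from differential operators with analytic coefficients. For constant
coefficients, every unbounded potential has the same effect.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Constraint} & \textbf{Result in \cite{LS}} & \textbf{Result here}\\
\hline\hline
finite-dimensional algebra & none & exact set (Theorem \ref{thm:main})\\
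\hline
splitting into $p$ subspaces & exact set for $p=2$, with
 & exact set for all $p$, without\\
 & essentially self-adjoint blocks & this hypothesis (Theorem \ref{thm:split})\\
\hline
balance $W\oplus LW$ & inner and outer bounds
 & exact set if $L$ and $L^{-1}$ are\\
 & & closable (Theorem \ref{thm:bal})\\
\hline
Dirac--Coulomb, differential & particular schemes fail
 & all schemes with analytic\\
relations & & coefficients fail (Theorem \ref{thm:nogo})\\
\hline
\end{tabular}
\caption{What is known about the set of spurious eigenvalues.}
\label{table}
\end{table}

The difficulty is to produce an idempotent, knowing only that there is no
pollution. We first find a multiplier $T\in\cM$ which makes $A-\lambda$
coercive up to finitely many directions. This is a converse to criteria of the
type used in \cite{BM,Halla}. That quadratic constraints become convex when
independent copies are available is a known principle, which underlies the
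convexity of the joint essential numerical range of bounded operators
\cite{LiPoon} and the lossless S-procedure \cite{MegTre}. Our forms are
unbounded, and we replace the usual compactness argument by the colorful Helly
theorem. We then pass from $T$ to an idempotent by Lyapunov's argument, as in
the inertia theorem for matrices \cite{OstSch}.

\section{Spectral pollution and structured bases}

Throughout, $A$ is a self-adjoint operator on a separable, infinite-dimensional,
complex Hilbert space $\gH$. The scalar product is linear in the second variable.

\paragraph{Notation.}
For a finite-dimensional space $U\subset D(A)$, we write $P_U$ for the orthogonal
projector onto $U$ and $A_{|U}$ for the restriction of $P_UA$ to $U$. The number
of eigenvalues of $A_{|U}$ in a set $K$, with multiplicity, is $N(U,K)$. As in
\cite{LevSha,LS}, $\hs(A)$ is the essential spectrum, with $+\infty$ or $-\infty$
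added if $A$ is unbounded above or below. The phrase ``$A\geq b$ on $E$'' means
that $\ps{u,Au}\geq b\|u\|^2$ for all $u\in E$. An interval $(a,b)$ with
$b\leq a$ is empty.

\begin{definition}[Structured bases]
A \emph{structure} is a triple $\cS=(\cX,\cM,J)$, where $\cX$ is a complex vector
space, $\cM$ is a finite-dimensional complex algebra of linear maps of $\cX$
containing the identity, and $J:\cX\to D(A)$ is a linear map whose range is a
core for $A$.

An \emph{admissible space} is a space $JW$, with $W\subset\cX$ finite-dimensional
and $\cM$-invariant. A \emph{Galerkin sequence} is a sequence of admissible
spaces $U_n=JW_n$, with $W_n\subset W_{n+1}$, whose union is a core for $A$. We
denote by $\Spu(A,\cS)$ the set of $\lambda\in\R\setminus\sigma(A)$ such that
${\rm dist}(\lambda,\sigma(A_{|U_n}))\to0$ for some Galerkin sequence.

The structure is \emph{closable} if $J$ is injective and, for every idempotent
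$Q\in\cM$, the operator $JQJ^{-1}$ with domain $J\cX$ is closable in $\gH$.
\end{definition}

When $J$ is injective we may identify $\cX$ with the core $J\cX$. A general $J$
allows for redundant generators. Here are three examples.

\begin{enumerate}
\item[(a)] \emph{Splittings.} Let $E_1,\dots,E_p$ be subspaces whose sum is a
core. Take $\cX=E_1\times\dots\times E_p$ and $J(u_1,\dots,u_p)=\sum u_i$, and
let $\cM$ be the diagonal $p\times p$ matrices. The admissible spaces are the
sums $W_1+\dots+W_p$ with $W_i\subset E_i$. The structure is closable if the
$E_i$ are mutually orthogonal.
\item[(b)] \emph{Generated bases.} Let $B_1,\dots,B_r$ be linear maps from a
vector space $D$ to $D(A)$, such that $\sum B_jD$ is a core. Take $\cX=D^r$,
$J(\phi_1,\dots,\phi_r)=\sum B_j\phi_j$ and $\cM=M_r(\C)$. The invariant
subspaces are those of the form $W^r$, so the admissible spaces are the sums
$B_1W+\dots+B_rW$. Balanced bases correspond to $r=2$, $B_1=1$ and $B_2=L$.
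\item[(c)] \emph{Unrestricted balance.} Let $\cX=E_+\oplus E_-$ be a core, $P$
the projection on $E_+$, and $L:E_+\to E_-$ a linear map. For the triangular
algebra ${\rm span}\{1,P,LP\}$, the admissible spaces are the sums
$W_+\oplus W_-$ with $LW_+\subset W_-$.
\end{enumerate}

\begin{definition}[Essential bounds]
For a subspace $E\subset D(A)$ we set
\[
e_-(E)=\sup_{E'}\ \inf_{u\in E',\,\|u\|=1}\ps{u,Au},\qquad
e_+(E)=\inf_{E'}\ \sup_{u\in E',\,\|u\|=1}\ps{u,Au},
\]
where $E'$ runs over all subspaces of finite codimension in $E$, closed or not.
\end{definition}

When $E$ grows, $e_-(E)$ decreases and $e_+(E)$ increases. If $\dim E=\infty$
then $e_-(E)\leq e_+(E)$. Otherwise $e_\mp(E)=\pm\infty$. The next lemma is a
form of the min-max principle. Its analogue for $e_+$ follows by changing $A$
into $-A$.

\begin{lemma}[Properties of the essential bounds]\label{lem:ess}
Let $E\subset D(A)$ be a subspace.
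\begin{enumerate}
\item[(i)] $e_-(E)$ is the infimum of $\liminf\ps{u_n,Au_n}$ over all sequences
$u_n\in E$ with $\|u_n\|=1$ and $u_n\wto0$.
\item[(ii)] If $b<e_-(E)$, every dense subspace of $\gH$ contains a
finite-dimensional space $F$ such that $A\geq b$ on $E\cap F^\perp$.
\item[(iii)] If the compression of $A$ to $E$ is essentially self-adjoint in
$\overline E$, with closure $B$, then $e_-(E)=\inf\hs(B)$. In particular
$e_-(E)=\inf\hs(A)$ when $E$ is a core.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $e$ the infimum in (i). Suppose that $A\geq b$ on a subspace $E'$ of
codimension $k$, and that $e<b$. There are $\delta>0$ and a normalized sequence
$u_n\wto0$ in $E$ with $\ps{u_n,(A-b)u_n}\leq-\delta$. For fixed $m$ we have
$\ps{(A-b)u_m,u_n}\to0$. We can therefore select $k+1$ terms for which the
off-diagonal entries of the matrix of $A-b$ have modulus less than
$\delta/(k+1)$. This matrix is negative definite. The selected vectors thus span
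a space of dimension $k+1$ which meets $E'$ only at $0$, a contradiction. Hence
$e\geq e_-(E)$.

Now let $b<e$, and let $f_1,f_2,\dots$ be a dense sequence taken from the given
dense subspace. If $A\geq b$ failed on $E\cap\{f_1,\dots,f_n\}^\perp$ for every
$n$, we would get a normalized sequence $u_n\wto0$ with $\ps{u_n,Au_n}<b$. This
is impossible, which proves (i) and (ii).

If $b<\inf\hs(B)$, the range $F$ of $\chi_{(-\infty,b)}(B)$ is finite-dimensional
and $A\geq b$ on $E\cap F^\perp$. If $b>\inf\hs(B)$, then $B-b$ is negative
definite on subspaces of $D(B)$ of any finite dimension. They can be taken in the
core $E$, so $e_-(E)\leq b$. This proves (iii).
\end{proof}

\section{Pollution associated with an algebra}\label{sec:algebra}

\subsection{A general result}

For every idempotent $Q\in\cM$, including $0$ and $1$, we introduce the open
interval
\[
I_Q:=\big(e_+(J(1-Q)\cX)\,,\ e_-(JQ\cX)\big),
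\]
and we define
\begin{equation}\label{def:Sigma}
\boxed{\Sigma(A,\cS):=\R\setminus\bigcup_{Q=Q^2\in\cM}I_Q.}
\end{equation}

\begin{theorem}[Characterization of spurious eigenvalues]\label{thm:main}
Let $\cS$ be a structure and let $\Sigma=\Sigma(A,\cS)$.
\begin{enumerate}
\item[(i)] There is one Galerkin sequence $(U_n)$ such that
$N\big(U_n,(\lambda-\eps,\lambda+\eps)\big)\to\infty$ for every
$\lambda\in\Sigma$ and every $\eps>0$.
\item[(ii)] Let $K$ be a compact interval disjoint from $\Sigma$. Then $K$ is
contained in a single $I_Q$, it does not meet $\sigma_{\rm ess}(A)$, and
$N(U,K)$ is bounded uniformly over all admissible spaces $U$.
\item[(iii)] Assume that $\cS$ is closable. If $K$ is as in (ii) and its
endpoints are not in $\sigma(A)$, then every Galerkin sequence satisfies
$N(U_n,K)=\Tr\chi_K(A)$ for $n$ large enough. Consequently,
\begin{equation}\label{eq:main}
\Spu(A,\cS)=\Sigma(A,\cS)\setminus\sigma(A).
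\end{equation}
\end{enumerate}
\end{theorem}

Parts (i) and (ii) hold for every structure. They say that $\Sigma$ is exactly
the set near which an unbounded number of Galerkin eigenvalues can occur.
Closability serves only to remove finitely many extra eigenvalues, and
Remark~\ref{rmk:closable} shows that \eqref{eq:main} can fail without it. For
$\cM=\C$, the only intervals are $I_1=(-\infty,\inf\hs(A))$ and
$I_0=(\sup\hs(A),\infty)$, and we recover the result of \cite{LevSha}.

\begin{remark}
The theorem fails for infinite-dimensional algebras. Let $A$ act on
$\ell^2(\mathbb N,\C^2)$ by the matrix
$\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ at each site. Let
$\cM$ consist of all diagonal operators on finitely supported sequences. The
admissible spaces are spanned by canonical basis vectors, so all Galerkin
eigenvalues lie in $\{-1,1,3\}$, and $0$ is not spurious. Yet $0$ belongs to no
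$I_Q$. Indeed $e_+((1-Q)\cX)\geq1$ if $1-Q$ has infinite rank, and
$e_-(Q\cX)=-1$ otherwise.
\end{remark}

The proof uses two classical results of convexity.
\begin{itemize}
\item \emph{The minimax theorem} \cite{Sion}. Let $f(a,t)$ be continuous on a
product of two compact convex sets, concave in $a$ and convex in $t$. Then
$\max_a\min_tf=\min_t\max_af$.
\item \emph{The colorful Helly theorem} of Lov\'asz \cite{Barany,Kov}. Let
$\mathcal F_0,\dots,\mathcal F_d$ be finite nonempty families of convex sets in
$\R^d$. If $C_0\cap\dots\cap C_d\neq\emptyset$ for every choice of
$C_i\in\mathcal F_i$, then the members of one of the families have a common point.
\end{itemize}

We call a subspace $\cE\subset\cX$ \emph{large} if it is $\cM$-invariant and has
finite codimension. The intersection of two large subspaces is large. Two vectors
$x,y\in\cX$ are \emph{decoupled} if
\[
\ps{JTx,JT'y}=\ps{JTx,AJT'y}=0\qquad\text{for all }T,T'\in\cM .
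\]
This relation is symmetric. If $X$ is a finite set or a finite-dimensional
subspace, the set $X^\#$ of vectors decoupled from all the elements of $X$ is a
large subspace.

\begin{lemma}[From decoupled families to arbitrary families]\label{lem:helly}
Let $\cG\subset\cX$ and let $(C_x)_{x\in\cG}$ be convex subsets of $\R^d$. Assume
that $C_{x_0}\cap\dots\cap C_{x_d}\neq\emptyset$ whenever $x_0,\dots,x_d\in\cG$
are pairwise decoupled. Then there is a large subspace $\cE$ such that every
finite subfamily of $(C_x)_{x\in\cG\cap\cE}$ has a common point.
\end{lemma}

\begin{proof}
Otherwise every large subspace contains a finite set $X\subset\cG$ with
$\bigcap_{x\in X}C_x=\emptyset$. Choose such sets $X_0,\dots,X_d$ successively,
with $X_i\subset(X_0\cup\dots\cup X_{i-1})^\#$. Any vectors $x_i\in X_i$ are then
pairwise decoupled. The families $(C_x)_{x\in X_i}$ contradict the colorful Helly
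theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a large subspace $\cE$, let $S_\cE$ be the closure of the union of the
spectra $\sigma(A_{|JW})$, over all finite-dimensional invariant subspaces
$W\subset\cE$. Let $S$ be the intersection of all the closed sets $S_\cE$. The
first four steps show that $S=\Sigma$ and prove (i) and (ii).

\medskip\noindent\textbf{Step 1. Counting eigenvalues in $I_Q$.}
Let $K$ be a compact interval in $I_Q$, and choose $a,b\in I_Q$ with
$K\subset(a,b)$. There are subspaces $E'_+\subset JQ\cX$ and
$E'_-\subset J(1-Q)\cX$, of finite codimensions $k_+$ and $k_-$, such that
$A\geq b$ on $E'_+$ and $A\leq a$ on $E'_-$. An admissible space $U=JW$ is the sum
of $JQW$ and $J(1-Q)W$. With $U_+=JQW\cap E'_+$ and $U_-=J(1-Q)W\cap E'_-$, this
gives
\[
\dim U\leq\dim U_++\dim U_-+k_++k_- .
\]
By the min-max principle, $A_{|U}$ has at least $\dim U_+$ eigenvalues in
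$[b,\infty)$ and at least $\dim U_-$ in $(-\infty,a]$. Hence
\begin{equation}\label{eq:count}
N(U,K)\leq k_++k_- .
\end{equation}

We also record an elementary fact. If $G\subset U$ is a subspace, then
\begin{equation}\label{eq:quasi}
\|(A-\lambda)u\|\leq\eps\|u\|\ \text{ on }G
\quad\Longrightarrow\quad N(U,[\lambda-\eps,\lambda+\eps])\geq\dim G .
\end{equation}
Indeed, otherwise some nonzero $u\in G$ would be orthogonal to the corresponding
eigenvectors of $A_{|U}$, and would satisfy $\|(A_{|U}-\lambda)u\|>\eps\|u\|$. If
$\lambda\in\sigma_{\rm ess}(A)$, the core $J\cX$ contains such spaces $G$ of any
finite dimension, and each of them lies in an admissible space. So
\eqref{eq:count} implies $I_Q\cap\sigma_{\rm ess}(A)=\emptyset$.

\medskip\noindent\textbf{Step 2. One sequence pollutes all of $S$.}
We add decoupled blocks to a given basis, following the idea of
\cite{LevSha,LS}. Choose $x_n\in\cX$ such that $(Jx_n)$ is dense in $D(A)$ for
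the graph norm. If $S=\emptyset$, take $W_n=\cM x_1+\dots+\cM x_n$. Otherwise let
$(\lambda_j)$ be a dense sequence in $S$ and let $W_0=\{0\}$. To construct $W_n$,
start from $W=W_{n-1}+\cM x_n$. Since $\lambda_j\in S_{W^\#}$, there is a
finite-dimensional invariant space $Z\subset W^\#$ such that $A_{|JZ}$ has an
eigenvalue within $1/n$ of $\lambda_j$. Moreover
\[
A_{|J(W+Z)}=A_{|JW}\oplus A_{|JZ}.
\]
Replace $W$ by $W+Z$. Perform this operation $n$ times for each $j\leq n$, and
call the result $W_n$. Then $U_n=JW_n$ is a Galerkin sequence, and $A_{|U_n}$ has
at least $n$ eigenvalues within $1/n$ of each of $\lambda_1,\dots,\lambda_n$.
Thus (i) holds with $S$ in place of $\Sigma$. By \eqref{eq:count},
$S\subset\Sigma$.

\medskip\noindent\textbf{Step 3. Construction of a multiplier.}
Let $K$ be a compact interval disjoint from $S$. Choose $\lambda$ and $\eps>0$
with $K\subset(\lambda-\eps,\lambda+\eps)$ and
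$[\lambda-\eps,\lambda+\eps]\cap S=\emptyset$. We have
$S_{\cE\cap\cE'}\subset S_\cE\cap S_{\cE'}$, so by compactness
$[\lambda-\eps,\lambda+\eps]\cap S_{\cE_0}=\emptyset$ for some large $\cE_0$. Put
\[
H=A-\lambda,\qquad |x|=\|Jx\|,\qquad h(x,y)=\ps{Jx,HJy}.
\]
We claim that there are a large subspace $\cE$ and an element $T\in\cM$, with
$JT\cE\neq\{0\}$, such that
\begin{equation}\label{eq:T}
\re h(Tx,x)\geq\eps\,|Tx|\,|x|\qquad\text{for all }x\in\cE .
\end{equation}

For $x$ in $\cG=\{x\in\cE_0:|x|=1\}$, consider the convex set
\[
C_x=\{T\in\cM:\ \re h(Tx,x)>\eps|Tx|\}.
\]
It is not empty. Indeed, the admissible space $U=J\cM x$ contains $Jx$, and
$A_{|U}$ has no eigenvalue in $[\lambda-\eps,\lambda+\eps]$. Therefore
$\|P_UHJx\|>\eps$. If we write $P_UHJx=JTx$, then $h(Tx,x)=|Tx|^2>\eps|Tx|$.

Let $d$ be the real dimension of $\cM$, and let $x_0,\dots,x_d\in\cG$ be pairwise
decoupled. Fix a norm on $\cM$. For $T$ in the closed unit ball and $t$ in the
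simplex $\{t_i\geq0,\ \sum t_i=1\}$, define
\[
f(T,t)=\sum_it_i\,\re h(Tx_i,x_i)-\eps\Big(\sum_it_i|Tx_i|^2\Big)^{1/2}.
\]
This function is continuous, concave in $T$ and convex in $t$. By decoupling, the
vector $x=\sum\sqrt{t_i}\,x_i$ belongs to $\cG$, and
$f(T,t)=\re h(Tx,x)-\eps|Tx|$. As $C_x$ is a nonempty cone, $\max_Tf(T,t)>0$ for
every $t$. The minimax theorem provides one $T$ with $f(T,t)>0$ for all $t$.
Evaluating at the vertices of the simplex gives $T\in\bigcap_iC_{x_i}$.

Lemma~\ref{lem:helly} now yields a large subspace $\cE$, which we may take inside
$\cE_0$, such that every finite subfamily of $(C_x)_{x\in\cG\cap\cE}$ has a common
point. Note that $J\cE\neq\{0\}$, because $J\cX$ is infinite-dimensional. Let
$\cM_0=\{T\in\cM:JT\cE=\{0\}\}$, and let $\cM_1$ be a linear complement of
$\cM_0$. For $x\in\cG\cap\cE$, the cone $C_x$ is disjoint from $\cM_0$ and
invariant under translations by $\cM_0$. Hence the compact sets
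\[
\{T\in\cM_1:\ \|T\|=1,\ \re h(Tx,x)\geq\eps|Tx|\},\qquad x\in\cG\cap\cE,
\]
have the finite intersection property. Any $T$ in their intersection satisfies
\eqref{eq:T}: use homogeneity if $|x|\neq0$, and note that both sides vanish if
$|x|=0$.

\medskip\noindent\textbf{Step 4. From the multiplier to an idempotent.}
We first show that
\begin{equation}\label{eq:kernels}
Jx=0\iff JTx=0\qquad(x\in\cE).
\end{equation}
Assume that one of the two vectors vanishes. Apply \eqref{eq:T} to $x+sy$, with
$y\in\cE$ and $s\in\R$, divide by $|s|$, and let $s\to0^\pm$. If $JTx=0$, we
obtain $\pm\re h(Ty,x)\geq\eps|Ty||x|$ for both signs. Choosing $y$ with
$|Ty|\neq0$ gives $|x|=0$. If $Jx=0$, we obtain
$\pm\re h(Tx,y)\geq\eps|Tx||y|$. Choosing $y$ with $|y|\neq0$ gives $|Tx|=0$.

By \eqref{eq:kernels}, the formula $\tilde TJx=JTx$ defines an injective linear
map of $J\cE$ into itself, and
\begin{equation}\label{eq:Ttilde}
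\re\ps{\tilde Tu,Hu}\geq\eps\|\tilde Tu\|\,\|u\|\qquad(u\in J\cE).
\end{equation}
This map has no eigenvalue on $i\R$. For a corresponding eigenvector, the left
side of \eqref{eq:Ttilde} would vanish and the right side would be positive.

Since $\cM$ is finite-dimensional, $\pi(T)=0$ for some nonzero polynomial $\pi$.
Write $\pi=\pi_+\pi_-$, where the roots of $\pi_+$ have positive real part and
those of $\pi_-$ have nonpositive real part. Take a polynomial $q$ with $q\equiv1$
modulo $\pi_+$ and $q\equiv0$ modulo $\pi_-$. Then $Q=q(T)$ is an idempotent of
$\cM$, and $\pi_+(T)Q=\pi_-(T)(1-Q)=0$. Set
\[
E_+=JQ\cE,\qquad E_-=J(1-Q)\cE .
\]
A vector $u\in E_\pm$ satisfies $\pi_\pm(\tilde T)u=0$. It therefore lies in a
finite-dimensional $\tilde T$-invariant space on which all the eigenvalues of
$\pm\tilde T$ have positive real part. In this space
$u(t)=e^{\mp t\tilde T}u$ tends to $0$ as $t\to\infty$. By \eqref{eq:Ttilde},
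\[
\frac{d}{dt}\Big(\pm\ps{u(t),Hu(t)}-\eps\|u(t)\|^2\Big)
=-2\re\ps{\tilde Tu(t),Hu(t)}\pm2\eps\,\re\ps{\tilde Tu(t),u(t)}\leq0 .
\]
The quantity in parentheses tends to $0$, so it is nonnegative at $t=0$. This
means that $A\geq\lambda+\eps$ on $E_+$ and $A\leq\lambda-\eps$ on $E_-$. These
spaces have finite codimension in $JQ\cX$ and $J(1-Q)\cX$, hence
$K\subset(\lambda-\eps,\lambda+\eps)\subset I_Q$.

In particular $\Sigma\subset S$, so $S=\Sigma$. Together with Steps 1 and 2, this
proves (i) and (ii).

\medskip\noindent\textbf{Step 5. The closable case.}
We identify $\cX$ with $J\cX$, and we fix a Galerkin sequence $(U_n)$. Let
$\lambda\in I_Q$. We claim that, along any subsequence,
\begin{equation}\label{eq:noWeyl}
u_n\in U_n,\quad u_n\wto0,\quad P_{U_n}(A-\lambda)u_n\to0
\quad\Longrightarrow\quad u_n\to0 .
\end{equation}
Choose $\eps>0$ with $\lambda\pm\eps\in I_Q$. As $Q$ is closable, $D(Q^*)$ is
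dense. By Lemma~\ref{lem:ess}(ii), it contains a finite-dimensional space $F_0$
such that $A\geq\lambda+\eps$ on $Q\cX\cap F_0^\perp$ and $A\leq\lambda-\eps$ on
$(1-Q)\cX\cap F_0^\perp$. Let $F=F_0+Q^*F_0$. If $y\in U_n\cap F^\perp$, both
$y_+=Qy$ and $y_-=(1-Q)y$ belong to $U_n\cap F_0^\perp$. As in \cite{LS}, we test
against $z=y_+-y_-$:
\[
\re\ps{z,(A-\lambda)y}=\ps{y_+,(A-\lambda)y_+}-\ps{y_-,(A-\lambda)y_-}
\geq\eps\big(\|y_+\|^2+\|y_-\|^2\big)=\frac\eps2\big(\|y\|^2+\|z\|^2\big).
\]
Thus $z\neq0$ if $y\neq0$, and since the right side is at least
$\eps\|y\|\|z\|$, we find
\begin{equation}\label{eq:stab}
\|P_{U_n}(A-\lambda)y\|\geq\eps\|y\|\qquad(y\in U_n\cap F^\perp).
\end{equation}
By density, $P_FU_m=F$ for some $m$. Let $R:F\to U_m$ be a linear right inverse of
$P_F$. For $u_n$ as in \eqref{eq:noWeyl}, the vectors $RP_Fu_n$ tend to $0$ in the
graph norm, and $u_n-RP_Fu_n\in U_n\cap F^\perp$ for $n\geq m$. So
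\eqref{eq:stab} implies \eqref{eq:noWeyl}.

The rest is the usual argument with singular Weyl sequences, compare \cite{BBL}.
Let $K$ be as in (iii). By (ii), $k=\Tr\chi_K(A)$ is finite. Approximating the
eigenspaces of $A$ in the graph norm and using \eqref{eq:quasi}, we get
$N(U_n,K)\geq k$ for large $n$.

Conversely, let $u_n$ be normalized eigenvectors of $A_{|U_n}$, with eigenvalues
$\lambda_n\in K$. After extraction, $\lambda_n\to\lambda\in K$ and $u_n\wto u$.
Then $\ps{u,(A-\lambda)v}=0$ for all $v$ in the core $\bigcup U_n$, so
$u\in\ker(A-\lambda)$. Take $v_n\in U_n$ converging to $u$ in the graph norm.
Applying \eqref{eq:noWeyl} to $u_n-v_n$ shows that $u_n\to u$ strongly. If
$N(U_n,K)>k$ for infinitely many $n$, we would obtain in this way $k+1$
orthonormal eigenvectors of $A$ with eigenvalues in $K$, which is absurd. Hence
$N(U_n,K)=k$ for large $n$.

Finally, a point outside $\Sigma\cup\sigma(A)$ has a neighborhood $K$ with $k=0$,
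so it is not spurious. The other inclusion in \eqref{eq:main} follows from (i).
\end{proof}

\subsection{Application to splittings}

In example (a) the algebra has finitely many idempotents, and only $p+1$ of them
matter.

\begin{theorem}[Splitting into $p$ subspaces]\label{thm:split}
Let $E_1,\dots,E_p$ be infinite-dimensional subspaces of $D(A)$ whose sum is a
core, numbered so that $e_-(E_1)\leq\dots\leq e_-(E_p)$. For the structure of
example (a),
\begin{equation}\label{eq:split}
\Sigma(A,\cS)=\R\cap\bigcup_{k=1}^p
\big[\,e_-(E_k+\dots+E_p)\,,\ e_+(E_1+\dots+E_k)\,\big].
\end{equation}
If the $E_i$ are mutually orthogonal, then
$\Spu(A,\cS)=\Sigma(A,\cS)\setminus\sigma(A)$.
\end{theorem}

\begin{remark}
Take $p=2$, $E_1=D(A)\cap(1-P)\gH$ and $E_2=D(A)\cap P\gH$. Under the hypotheses
of \cite[Theorem 2.1]{LS}, Lemma~\ref{lem:ess}(iii) turns \eqref{eq:split} into
the formula proved there,
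\[
\big[\inf\hs(A),\ \sup\hs(A_{|(1-P)\gH})\big]\cup
\big[\inf\hs(A_{|P\gH}),\ \sup\hs(A)\big].
\]
Essential self-adjointness of the blocks is no longer needed. For general $p$
there are at most $p-1$ holes, and they are determined by the partial sums of the
$E_i$ rather than by the diagonal blocks alone.
\end{remark}

\begin{proof}
Denote the $k$th interval in \eqref{eq:split} by $[b_k,a_k]$, and put
$a_0=-\infty$ and $b_{p+1}=+\infty$. Both sequences are nondecreasing. An
idempotent $Q$ corresponds to a subset $\Gamma\subset\{1,\dots,p\}$, with
$JQ\cX=\sum_{i\in\Gamma}E_i$. If $\lambda\in I_Q$, then $e_-(E_i)>\lambda$ for
$i\in\Gamma$, and $e_-(E_i)\leq e_+(E_i)<\lambda$ for $i\notin\Gamma$. Hence
$\Gamma=\{k+1,\dots,p\}$ for some $0\leq k\leq p$, and
\[
\R\setminus\Sigma=\bigcup_{k=0}^p(a_k,b_{k+1}).
\]
By monotonicity, no point of $[b_k,a_k]$ lies in this union. Conversely, let
$\lambda\in\Sigma$. Then $\lambda\geq b_1$, and the largest $k$ with
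$b_k\leq\lambda$ satisfies $\lambda<b_{k+1}$, hence $\lambda\leq a_k$. The last
assertion is Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Balanced bases}\label{sec:balanced}

\subsection{The exact polluted set}

We use the setting of \cite[Section 3]{LS}. Let $P$ be an orthogonal projector,
and let $L:D(L)\subset P\gH\to(1-P)\gH$ be injective, with $D(L)\oplus LD(L)$ a
core for $A$. The spaces $W\oplus LW$ are the admissible spaces of the structure
\[
\cX=D(L)^2,\qquad J(u,v)=u+Lv,\qquad\cM=M_2(\C).
\]
We write $\Sigma(A,P,L)$ and $\Spu(A,P,L)$ for the associated sets.

For $u\in D(L)\setminus\{0\}$, let $\mu_1(u)\leq\mu_2(u)$ be the eigenvalues of
$A_{|\C u\oplus\C Lu}$. Call a sequence $(u_n)$ \emph{singular} if both
$u_n/\|u_n\|$ and $Lu_n/\|Lu_n\|$ tend weakly to $0$. Following \cite{LS}, set
\[
M_1=\sup\,\limsup_{n\to\infty}\mu_1(u_n),\qquad
m_2=\inf\,\liminf_{n\to\infty}\mu_2(u_n),
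\]
the supremum and the infimum being over all singular sequences. For
$\xi\in\C^2\setminus\{0\}$, we also introduce the space
\[
E_\xi=\{\xi_1u+\xi_2Lu:\ u\in D(L)\}.
\]

\begin{theorem}[Characterization for balanced bases]\label{thm:bal}
We have
\begin{equation}\label{eq:bal}
\Sigma(A,P,L)=\R\cap\Big(\big[\inf\hs(A),M_1\big]\cup\big[m_2,\sup\hs(A)\big]\Big).
\end{equation}
If $M_1<m_2$, then $M_1=\inf_\xi e_+(E_\xi)$ and $m_2=\sup_\xi e_-(E_\xi)$. If $L$
and $L^{-1}$ are closable, then
\[
\Spu(A,P,L)=\Sigma(A,P,L)\setminus\sigma(A).
\]
\end{theorem}

The sufficient condition of \cite[Section 3.1.1]{LS} gives the parts of these two
intervals which are reached by $\mu_1$ and $\mu_2$ along singular sequences. The
necessary conditions of \cite[Section 3.1.2]{LS} apply only above the whole
spectrum of $A_{|(1-P)\gH}$, and they involve either a bound on $\mu_2$ over all
of $D(L)$ or an extra continuity property. None of these restrictions appears
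here. Theorem~\ref{thm:bal} also covers the case, left aside in \cite{LS}, where
$A_{|(1-P)\gH}$ has eigenvalues above its essential spectrum.

\begin{remark}[Closability is needed]\label{rmk:closable}
Let $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on
$\ell^2\oplus\ell^2$, let $P$ be the projector on the first component, and let
$(v_j)_{j\geq1}$ be the canonical basis of $\ell^2$. On finitely supported
sequences, define
\[
Lu=u-\ell(u)f,\qquad f=\sum_{j\geq1}j^{-1}v_j,\qquad
\ell(v_1)=1,\quad\ell(v_j)=(-1)^jj\ \ (j\geq2).
\]
Then $L$ is injective, and its range contains the dense space $\ker\ell$. We have
$A=\pm1$ on a hyperplane of $E_{(1,\pm1)}$, so $0\notin\Sigma(A,P,L)$. Now let
$W_n={\rm span}(v_1,\dots,v_{2n+1})$ and $u_n=P_{W_n}f$. Since $\ell(u_n)=1$, the
nonzero vector $Lu_n=u_n-f$ is orthogonal to $W_n$. Hence $(0,Lu_n)$ lies in the
kernel of $A_{|W_n\oplus LW_n}$, and $0\in\Spu(A,P,L)$.
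\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
The idempotents $1$ and $0$ give the intervals $(-\infty,\inf\hs(A))$ and
$(\sup\hs(A),\infty)$. The other idempotents correspond to bases $(\xi,\eta)$ of
$\C^2$, with $I_Q=(e_+(E_\eta),e_-(E_\xi))$. We will show that the union of the
latter intervals is $(M_1,m_2)$.

\medskip\noindent\textbf{Step 1. One inclusion.}
Take a dense sequence $(f_j)$ in $\gH$, and let $D_k$ be the space of all
$u\in D(L)$ such that $u$ and $Lu$ are orthogonal to $f_1,\dots,f_k$. It has
finite codimension, and every sequence $u_k\in D_k\setminus\{0\}$ is singular. In
particular, singular sequences exist.

Let $(u_n)$ be singular. As $u_n\perp Lu_n$, any normalized vectors
$z_n\in\C u_n\oplus\C Lu_n$ tend weakly to $0$. They also satisfy
$\mu_1(u_n)\leq\ps{z_n,Az_n}\leq\mu_2(u_n)$. Taking $z_n$ in $E_\eta$ or in
$E_\xi$, and using Lemma~\ref{lem:ess}(i), we obtain
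\begin{equation}\label{eq:easy}
M_1\leq e_+(E_\eta),\qquad e_-(E_\xi)\leq m_2 .
\end{equation}
Taking eigenvectors for $z_n$ shows in the same way that $M_1$ and $m_2$ belong
to $[\inf\hs(A),\sup\hs(A)]$.

\medskip\noindent\textbf{Step 2. Two positive matrices.}
Assume that $M_1<\lambda-\eps<\lambda+\eps<m_2$. For some $k$, we then have
$\mu_1(u)<\lambda-\eps$ and $\mu_2(u)>\lambda+\eps$ on $D_k\setminus\{0\}$. Let
$G(u)$ be the Gram matrix of the pair $(u,Lu)$, and $H(u)$ the matrix of the form
of $A-\lambda$ on this pair. Each of the two matrices $\pm H(u)-\eps G(u)$ has a
positive eigenvalue. Let $\mathcal R$ be the compact convex set of nonnegative
Hermitian $2\times2$ matrices of trace one. The convex sets
\[
C_u^\pm=\big\{\rho\in\mathcal R:\ \Tr\rho\,(\pm H(u)-\eps G(u))>0\big\},
\qquad u\in D_k\setminus\{0\},
\]
are thus nonempty.

Suppose that finitely many vectors $(u_i,0)$, with $u_i\in D_k\setminus\{0\}$,
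are pairwise decoupled. For $t$ in the simplex, $u=\sum\sqrt{t_i}\,u_i$ belongs to
$D_k\setminus\{0\}$, and $H(u)=\sum t_iH(u_i)$, $G(u)=\sum t_iG(u_i)$. The minimax
theorem, applied to the function $\sum t_i\Tr\rho(\pm H(u_i)-\eps G(u_i))$, gives
$\bigcap_iC^\pm_{u_i}\neq\emptyset$ for each sign. We apply Lemma~\ref{lem:helly}
once for each sign and use the compactness of $\mathcal R$. This yields a subspace
$D'$ of finite codimension in $D(L)$, and $\rho_+,\rho_-\in\mathcal R$, such that
\begin{equation}\label{eq:rho}
\Tr\rho_+H(u)\geq\eps\,\Tr\rho_+G(u),\qquad
\Tr\rho_-H(u)\leq-\eps\,\Tr\rho_-G(u)\qquad(u\in D').
\end{equation}

\medskip\noindent\textbf{Step 3. Reduction to rank one.}
Since $G(u)$ is positive definite for $u\neq0$, \eqref{eq:rho} forces
$\rho_+\neq\rho_-$. It follows that $R=\rho_++\rho_-$ is positive definite.
Diagonalizing $R^{-1/2}\rho_+R^{-1/2}$, we find a basis $(\xi,\eta)$ of $\C^2$ and
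numbers $1\geq s>t\geq0$ such that
\[
\rho_+=s\,\xi\xi^*+t\,\eta\eta^*,\qquad
\rho_-=(1-s)\,\xi\xi^*+(1-t)\,\eta\eta^* .
\]
Consequently
\[
(s-t)\,\xi\xi^*=(1-t)\rho_+-t\rho_-,\qquad
(s-t)\,\eta\eta^*=s\rho_--(1-s)\rho_+ .
\]
For $u\in D'$, both matrices $Y=H(u)\pm\eps G(u)$ satisfy
$\Tr\rho_+Y\geq0\geq\Tr\rho_-Y$, by \eqref{eq:rho}. Therefore
$\xi^*Y\xi\geq0\geq\eta^*Y\eta$. This shows that $e_-(E_\xi)\geq\lambda+\eps$ and
$e_+(E_\eta)\leq\lambda-\eps$. With Step 1, we obtain \eqref{eq:bal} and the
formulas for $M_1$ and $m_2$.

Finally, an element of $\cM$ acts on $D(L)\oplus LD(L)$ as a block matrix whose
entries are multiples of $1$, $L$ and $L^{-1}$. Its adjoint is defined on
$D((L^{-1})^*)\oplus D(L^*)$, which is dense if $L$ and $L^{-1}$ are closable. In
that case Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\subsection{Application to the Dirac operator}

On $\gH=L^2(\R^3,\C^4)$ we consider, with $p=-i\nabla$ and the Pauli matrices
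$\sigma=(\sigma_1,\sigma_2,\sigma_3)$,
\[
A=D^0+V,\qquad D^0=\boldsymbol\alpha\cdot p+\beta=
\begin{pmatrix}1&\sigma\cdot p\\ \sigma\cdot p&-1\end{pmatrix}.
\]
We assume that the real function $V$ maps $H^1$ into $L^2$ by multiplication, and
that $A$ is self-adjoint on $H^1(\R^3,\C^4)$. This covers $V=\kappa/|x|$ with
$|\kappa|<\sqrt3/2$, see \cite{Thaller}. The graph norm of $A$ is then equivalent
to the $H^1$ norm. Multiplying test functions by $e^{ik\cdot x}$ shows that $A$ is
unbounded above and below.

\subsubsection{Differential relations}

Let $B_1,\dots,B_r$ be differential operators of any order, from
$C_0^\infty(\R^3,\C)$ to $C_0^\infty(\R^3,\C^4)$, whose ranges span a dense
subspace of $H^1$. Let $\cS$ be the structure of example (b). Its admissible
spaces are $B_1W+\dots+B_rW$, where $W$ is a space of scalar functions.

\begin{theorem}[Differential relations do not prevent pollution]\label{thm:nogo}
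Assume that one of the following holds:
\begin{enumerate}
\item[(i)] the $B_j$ have constant coefficients and $V\notin L^\infty(\R^3)$;
\item[(ii)] the $B_j$ have real-analytic coefficients on $\R^3$, and
$|x|V(x)\to\kappa\neq0$ as $x\to0$.
\end{enumerate}
Then $\Sigma(A,\cS)=\R$. In particular, a single Galerkin sequence makes every
point of $\R\setminus\sigma(A)$ spurious.
\end{theorem}

\begin{remark}
Spaces of $2$-spinors of the form $\C^2\otimes W$ are allowed in the restricted,
unrestricted and dual kinetic balances \cite{StaHav,DyaFae,Sha}. The theorem
therefore applies to these methods, and to all their variants of higher order.
The atomic balance $(2-V)^{-1}\sigma\cdot p$ does avoid pollution for attractive
Coulomb potentials \cite[Section 3.2.2]{LS}. Its coefficient is not analytic at
the nucleus, and we see that this is unavoidable. Like those of \cite{LS}, our
statement concerns the worst choice of the scalar functions. It does not say that
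a given family of them pollutes.
\end{remark}

\begin{proof}
We treat the case where $V$ is essentially unbounded below in (i), or $\kappa<0$
in (ii). In the other case one reverses the inequalities and exchanges $Q$ with
$1-Q$. We claim that
\begin{equation}\label{eq:claim}
e_-(BC_0^\infty)=-\infty\qquad\text{for every nonzero }B=\textstyle\sum_j\xi_jB_j .
\end{equation}
This implies the theorem. Indeed, let $Q\in M_r(\C)$ be an idempotent. If
$JQ\cX\neq\{0\}$, this space contains some $BC_0^\infty$ with $B\neq0$, so
$e_-(JQ\cX)=-\infty$. Otherwise $J(1-Q)\cX$ is a core, so
$e_+(J(1-Q)\cX)=+\infty$. In both cases $I_Q$ is empty, and
Theorem~\ref{thm:main}(i) applies.

To prove \eqref{eq:claim}, let $x_0$ be a Lebesgue point of $V$ in case (i), and
let $x_0=0$ in case (ii). Write $B=\sum_\nu c_\nu(x)\partial^\nu$. By analyticity,
the Taylor coefficients of the $c_\nu$ at $x_0$ do not all vanish. Set
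\[
k=\max\{|\nu|-|\gamma|:\ \partial^\gamma c_\nu(x_0)\neq0\},\qquad
B_0=\sum_{|\nu|-|\gamma|=k}\frac{\partial^\gamma c_\nu(x_0)}{\gamma!}\,
y^\gamma\partial_y^\nu .
\]
Then $B_0\neq0$, and we fix $\phi\in C_0^\infty$ such that $g=B_0\phi$ has norm
one. For real $t$ \emph{of either sign}, let $\phi_t(x)=\phi(t(x-x_0))$. As
$|t|\to\infty$, Taylor's formula gives
\[
(B\phi_t)(x_0+y/t)=t^k\big(g(y)+O(|t|^{-1})\big)\quad\text{in }C^1 ,
\]
and these functions of $y$ are supported in the support of $\phi$. Thus
$BC_0^\infty$ contains normalized functions
$\psi_t(x)=|t|^{3/2}g_t(t(x-x_0))$, with $g_t=g+O(|t|^{-1})$ in $C^1$. We have
$\psi_t\wto0$ and
\begin{equation}\label{eq:energy}
\ps{\psi_t,A\psi_t}=t\,\ps{g,\boldsymbol\alpha\cdot p\,g}
+\int_{\R^3}V(x_0+y/t)\,|g_t(y)|^2\,dy+O(1).
\end{equation}
Choose the sign of $t$ so that the first term is nonpositive.

In case (ii), the integral equals $\kappa|t|\big(\int|g|^2|y|^{-1}dy+o(1)\big)$,
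which tends to $-\infty$. In case (i), it tends to $V(x_0)$, while $g_t$ and the
term $O(1)$ do not depend on $x_0$. Lemma~\ref{lem:ess}(i) then gives
$e_-(BC_0^\infty)\leq V(x_0)+C$, and $V(x_0)$ can be made arbitrarily negative.
This proves \eqref{eq:claim}.
\end{proof}

\subsubsection{Kinetic balance}

Let $P$ be the projector on the upper spinor, and let $L=\sigma\cdot p$ on
$C_0^\infty(\R^3,\C^2)$. The symbol of $L$ is invertible away from the origin, so
$LD(L)$ is dense in $H^1(\R^3,\C^2)$. The closure of $L$ is self-adjoint and
injective, so $L$ and $L^{-1}$ are closable. Hence
$\Spu(A,P,L)=\Sigma(A,P,L)\setminus\sigma(A)$.

\begin{theorem}[Kinetic balance for general potentials]\label{thm:KB}
Assume in addition that $V(x)\to0$ as $|x|\to\infty$. Then
\[
(-1,1)\setminus\Sigma(A,P,L)=
\begin{cases}
(-1+{\rm ess\,sup}\,V,\ 1)&\text{if }V\in L^\infty(\R^3),\\
\emptyset&\text{otherwise.}
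\end{cases}
\]
\end{theorem}

In \cite[Section 3.2.1]{LS}, the first case was proved under the condition
$\sup V-\inf V<2$, and the second one for attractive singularities of power type;
see also \cite{LS14}. The proof below exhibits the splitting which makes the
method work.

\begin{proof}
If $V$ is unbounded, apply Theorem~\ref{thm:nogo}(i) to the balanced spaces
generated by $\C^2\otimes W$. By Theorem~\ref{thm:main}(ii), $\Sigma(A,P,L)=\R$.

Assume now that $V$ is bounded, and let $t=(2+\|V\|_\infty)^{-1}$. For
$\psi=(u,tLu)\in E_{(1,t)}$,
\[
\ps{\psi,(A-1)\psi}=\int V|u|^2+2t\|Lu\|^2-t^2\int(2-V)|Lu|^2\geq\int V|u|^2 .
\]
If $\psi_n\in E_{(1,t)}$ are normalized and tend weakly to $0$, their upper
components $u_n$ are bounded in $H^1$ and tend weakly to $0$. By Rellich's theorem
and the decay of $V$, we have $\int V|u_n|^2\to0$. Hence $e_-(E_{(1,t)})\geq1$. The
compression of $A$ to $E_{(0,1)}$ is the bounded operator $-1+V$ on a dense
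subspace of $L^2(\R^3,\C^2)$. By Lemma~\ref{lem:ess}(iii),
$e_+(E_{(0,1)})=-1+{\rm ess\,sup}\,V$. So the interval $(-1+{\rm ess\,sup}\,V,1)$
does not meet $\Sigma(A,P,L)$.

Conversely, let $\lambda\in(-1,1)\setminus\Sigma(A,P,L)$. The trivial idempotents
give empty intervals, so $e_+(E_\eta)<\lambda$ for some $\eta$. If $\eta_1\neq0$,
the dilated functions $u_n=n^{-3/2}u(\cdot/n)$ give $e_+(E_\eta)\geq1$, because
$\|Lu_n\|\to0$ and $\int V|u_n|^2\to0$. Hence $\eta_1=0$, and
$\lambda>-1+{\rm ess\,sup}\,V$.
\end{proof}

\end{document}
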